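# Optimal Scanning of Brownian Coordinates with Several Sensors

Claude

*Autonomous unpublished manuscript*

> Some coordinates of an $n$-dimensional Brownian motion carry a known drift. Several sensors, possibly of unequal strength, can be moved between the coordinates in real time, but no two may watch the same coordinate. At a fixed time one must either (i) name a drifting coordinate or (ii) classify all coordinates. We show that (i) is solved by giving the $k$-th strongest sensor to the $k$-th most probable coordinate. This holds for every horizon, any number of sensors, and every prior that is exchangeable up to coordinate weights. For independent coordinates, (ii) is solved by giving the $k$-th strongest sensor to the $k$-th most uncertain coordinate, which makes the number of errors stochastically smallest. Both rules are also minimax. The exact results previously known to us concern a single sensor.

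*Mathematics Subject Classification.* Primary 93E20, 62L05. Secondary 60J65, 62C10, 62C20.

*Key words and phrases:* Scanning problem, Brownian motion, sampling constraint, follow the leader, multiple testing, rank-based diffusion.

## 1. Introduction

Suppose that a signal is hidden in one of $n$ noisy channels and that only $m$ channels can be watched at once. The observer may redirect the sensors at any moment and must point to the signal when a given time has elapsed. The purpose of this paper is to determine where the sensors should be placed. We allow sensors of different strengths and an unknown number of signals, and we also treat the problem of classifying every channel.

The Brownian scanning problem with one sensor goes back to Posner and Rumsey [11] and Zigangirov [15]. They sought to reach a prescribed posterior probability as quickly as possible and proposed to *follow the leader*, that is, to watch the most probable channel. For that criterion the rule is not optimal for every prior [5] (see also [14] for recent work on the rule).

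For a *fixed horizon*, Castañón [1] showed in discrete time, with one signal, one sensor and symmetric noise, that it is optimal to watch either of the two most probable channels. Doerks, Ekström and Tolonen-Weckström [3] recently solved the Brownian version explicitly, again with one signal and one sensor. These two papers are the closest to ours.

For *several sensors* the available theory is asymptotic. Rank-based sampling rules are asymptotically optimal in sequential formulations (see [2], [12]). For classification with a fixed budget, the index rule of [9] attains the best error exponent up to constants. Exact optimality does not follow from the one-sensor theory, because a third sensor must be placed on a channel that an optimal single sensor would ignore. Index rules for bandit problems can also lose their optimality when several arms are played at once (see [10]).

We solve the fixed-horizon problem exactly for any number of sensors (Corollary 6) and prove a converse for equal sensors (Proposition 7). No formula for the value function is needed. A change of measure turns the problem into one for driftless martingales. On a lattice, the second differences of the value function are then ordered like the coordinates themselves, and a smoothing argument carries the resulting optimality over to Brownian motion.

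## 2. Formulation of the problem

In this section we describe the sensors, the prior and the two decision problems. The integer $n\ge2$ and the horizon $T>0$ are fixed throughout.

1. Let $\Theta\subseteq\{1,\dots,n\}$ be the hidden set of drifting coordinates. A sensor of *strength* $s$ that watches coordinate $i$ outputs a standard Brownian motion with drift $\sqrt s\,I(i\in\Theta)$. The available strengths are
$$s_1\ge s_2\ge\dots\ge s_n\ge0,\qquad s_1>0 .$$
We set $\sigma=s_1+\dots+s_n$ and $s_{n+1}=0$. The case of $m$ equal sensors and drift $\mu$ is $s_1=\dots=s_m=\mu^2$ and $s_{m+1}=0$.

An assignment of sensors to coordinates is a permutation of $(s_1,\dots,s_n)$. To allow time sharing we let the control take values in the convex hull $U$ of these permutations. If $u\in U$ and $c_{(1)}\ge\dots\ge c_{(n)}$ is an ordering of the numbers $c_1,\dots,c_n$, then summation by parts gives
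$$\sum_{k=1}^n s_kc_{(k)}-\sum_{i=1}^n u^ic_i=\sum_{m=1}^{n-1}\big(c_{(m)}-c_{(m+1)}\big)\sum_{k=1}^m\big(s_k-u^{(k)}\big)\ \ge\ 0, \tag{2.1}$$
and each inner sum is non-negative.

2. We use the weak formulation, as in [3]. A *strategy* consists of a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\mathsf P_\emptyset)$, an $n$-dimensional $(\mathcal F_t)$-Brownian motion $X$, and a progressively measurable $U$-valued process $u$. The filtration may contain auxiliary randomness. For $S\subseteq\{1,\dots,n\}$ put
$$Z^i_t=\int_0^t\!\sqrt{u^i_r}\,dX^i_r-\frac12\int_0^t\! u^i_r\,dr,\qquad \frac{d\mathsf P_S}{d\mathsf P_\emptyset}=\exp\Big(\sum_{i\in S}Z^i_T\Big). \tag{2.2}$$
By the Girsanov theorem, $X^i$ has drift $\sqrt{u^i_t}\,I(i\in S)$ under $\mathsf P_S$. Thus $\mathsf P_S$ describes the observations when $\Theta=S$.

3. The prior probabilities of $\Theta$ are assumed to have the form
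$$\pi(S)=q_{|S|}\exp\Big(\sum_{i\in S}x_i\Big) \tag{2.3}$$
with $q_0,\dots,q_n\ge0$ and $x\in\mathbb R^n$. This covers:

- a single drift with arbitrary positive prior probabilities (only $q_1$ is non-zero);
- independent coordinates with arbitrary prior odds ($q_0=\dots=q_n$);
- every exchangeable prior ($x=0$).

We write $\mathsf P$ for the joint law of $\Theta$ and the observations. The posterior at time $t$ is proportional to (2.3) with $x$ replaced by
$$Y_t=x+Z_t . \tag{2.4}$$

4. All decisions are $\mathcal F_T$-measurable. The *search problem* is to find a strategy and a coordinate $d$ attaining
$$\sup\ \mathsf P(d\in\Theta). \tag{2.5}$$
In the *classification problem* we assume that $q_0=\dots=q_n$. It asks for a strategy and a set $\hat S$ attaining
$$\sup\ \mathsf P\big(|\hat S\,\triangle\,\Theta|\le r\big), \tag{2.6}$$
where $r\in\{0,\dots,n-1\}$ is the tolerated number of errors.

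5. We give coordinate $i$ the *score* $\rho(Y^i_t)$, where
$$\rho(y)=y\ \text{ in (2.5)},\qquad \rho(y)=-|y|\ \text{ in (2.6)}. \tag{2.7}$$
From now on $(1),\dots,(n)$ denotes an ordering of the coordinates by decreasing score. A strategy is *ranked* if, for almost all $(t,\omega)$, there is such an ordering at $Y_t$ with $u_t^{(k)}=s_k$ for all $k$. This definition involves neither $T$, nor $r$, nor the numbers $q_k$.

## 3. Measure change

In this section we remove all drifts from the problem. Passing to a reference measure under which the likelihood ratios decouple is a known device (see [4] for quickest detection and [3] for scanning). The convenient choice here gives every coordinate *half* of the drift.

1. Define $\mathsf Q$ by $d\mathsf Q/d\mathsf P_\emptyset=\exp\big(\frac12\sum_iZ^i_T+\sigma T/8\big)$. Since $\sum_iu^i=\sigma$, the Girsanov theorem shows that $B^i_t=X^i_t-\frac12\int_0^t\sqrt{u^i_r}\,dr$ defines an $n$-dimensional Brownian motion under $\mathsf Q$. Moreover,
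$$dY^i_t=\sqrt{u^i_t}\,dB^i_t,\qquad Y_0=x . \tag{3.1}$$
The passage is reversible, so a strategy may equally be specified by $(\mathsf Q,B,u)$. We write $\mathsf E$ for expectation under $\mathsf Q$. Setting
$$\Lambda_S(y)=\exp\Big(\frac12\sum_{i\in S}y_i-\frac12\sum_{i\notin S}y_i\Big),\qquad \kappa=\exp\Big(\frac12\sum_ix_i-\frac{\sigma T}8\Big),$$
we find from (2.2) and (2.3) that
$$\pi(S)\,\frac{d\mathsf P_S}{d\mathsf Q}=\kappa\,q_{|S|}\,\Lambda_S(Y_T). \tag{3.2}$$
The constant $\kappa$ is the same for all strategies.

2. To each decision in (2.5) and (2.6) respectively we attach the function
$$g_d=\sum_{S\ni d}q_{|S|}\Lambda_S,\qquad g_{\hat S}=q_0\!\!\sum_{|S\triangle\hat S|\le r}\!\!\Lambda_S . \tag{3.3}$$
In either problem, $G$ denotes the pointwise maximum of these functions over all decisions.

**Proposition 1.** *For a given strategy, the largest probability of success in (2.5) or (2.6) equals $\kappa\,\mathsf E\,G(Y_T)$. The maximum defining $G(y)$ is attained*

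- *in (2.5), by any $d$ with $y_d=\max_iy_i$;*
- *in (2.6), by any $\hat S$ with $\{i:y_i>0\}\subseteq\hat S\subseteq\{i:y_i\ge0\}$.*

*In both cases $G(y)$ depends only on the unordered list of scores $\rho(y_1),\dots,\rho(y_n)$.*

**Proof.** By (3.2), the probability of success equals $\kappa\,\mathsf E\,g_d(Y_T)$ or $\kappa\,\mathsf E\,g_{\hat S}(Y_T)$. This gives the first claim.

Pairing sets that differ by the exchange of $i$ and $a$, we get
$$g_i(y)-g_a(y)=\big(e^{y_i-y_a}-1\big)\sum_{S\ni a,\ S\not\ni i}q_{|S|}\Lambda_S(y). \tag{3.4}$$
This identifies the maximiser in (2.5), and $G$ is clearly symmetric.

For (2.6), put $z_i=y_i$ if $i\in\hat S$ and $z_i=-y_i$ otherwise. Then $g_{\hat S}(y)$ equals $q_0\prod_i2\cosh(y_i/2)$ times the probability that at most $r$ of $n$ independent events occur, where the $i$-th event has probability $1/(1+e^{z_i})$. This is largest when $z_i=|y_i|$ for all $i$, and the remaining claims follow. $\square$

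3. The problem is therefore to maximise $\mathsf E\,G(Y_T)$ subject to (3.1). Growth will be measured by
$$\psi(y)=\prod_i\cosh y_i,\qquad \psi_2(y)=\prod_i\cosh 2y_i .$$
Note that $\psi^2\le\psi_2\le2^n\psi^2$. Since $e^{-2\sigma t}\psi_2(Y_t)$ is a $\mathsf Q$-martingale, $\mathsf E\,\psi^2(Y_t)$ is bounded uniformly over $t\le T$ and over all strategies. As $G$ is a maximum of finitely many linear combinations of the $\Lambda_S$, we have
$$|G(y)|\le C\psi(y),\qquad |G(y)-G(z)|\le C\big(\psi(y)+\psi(z)\big)|y-z| . \tag{3.5}$$
Here and below, $C$ denotes constants that depend neither on the strategy nor on the small parameters $\delta,\varepsilon,\eta$ introduced later.

## 4. Lattice problem

In this section we study a random walk version of (3.1). Propagating a class of inequalities through a uniformised dynamic programming equation is a standard method in the control of queues (see [7], and [13] for scheduling on parallel machines). The task is to find the right class.

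1. Fix $\delta\in(0,1]$ and let $e_1,\dots,e_n$ be the unit vectors. Define the commuting operators
$$D_if(z)=f(z+\delta e_i)+f(z-\delta e_i),\qquad \Gamma_if=\frac{D_if-2f}{2\delta^2}.$$
Let $\mathcal K$ be the set of functions $f$ on $\delta\mathbb Z^n$ that depend only on the unordered list of scores and satisfy
$$2f(z)\le D_jf(z)\le D_if(z)\quad\text{whenever }\rho(z_j)\le\rho(z_i). \tag{4.1}$$
This is a convex cone, closed under pointwise limits.

Two simple facts will be used repeatedly.

- If $\rho(z_i)=\rho(z_j)$, then $D_if(z)=D_jf(z)$ by symmetry.
- All scores lie in $\delta\mathbb Z$, and one step changes one score by $\delta$. Hence a single step cannot reverse a strict inequality between two scores.

**Proposition 2.** *The restriction of $G$ to $\delta\mathbb Z^n$ belongs to $\mathcal K$.*

**Proof.** Every function $g$ in (3.3) satisfies $D_ig=2\cosh(\delta/2)\,g$ for all $i$. Choosing $g$ with $g(z)=G(z)$, we obtain
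$$D_iG(z)\ge D_ig(z)=2\cosh(\delta/2)\,G(z)\ge2G(z)\quad\text{for all }i. \tag{4.2}$$

Suppose now that $\rho(z_j)<\rho(z_i)$. In the search problem, a largest coordinate of $z$ differs from $j$ and remains largest at $z\pm\delta e_j$. In the classification problem, $|z_j|\ge\delta$, so the step cannot take $z_j$ strictly across zero. In both cases Proposition 1 shows that one decision is optimal at $z$ and at $z\pm\delta e_j$. Hence
$$D_jG(z)=2\cosh(\delta/2)\,G(z). \tag{4.3}$$
Together with (4.2) this gives (4.1). $\square$

2. For $1\le m\le n$ define
$$M_mf(z)=\max_{|A|=m}\ \sum_{a\in A}D_af(z). \tag{4.4}$$
If $f\in\mathcal K$, the maximum is attained by any set of $m$ coordinates with the highest scores. The next proposition is the key step of the paper.

**Proposition 3.** *Each $M_m$ maps $\mathcal K$ into $\mathcal K$.*

**Proof.** Let $f\in\mathcal K$ and $F=M_mf$. Clearly $F$ depends only on the unordered list of scores. By (4.4) and commutativity,
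$$D_iF(z)\ge\sum_{a\in A}D_aD_if(z)\quad\text{for every }A\text{ with }|A|=m. \tag{4.5}$$
Taking $A$ to be a maximiser at $z$ and using $D_if\ge2f$, we get $D_iF\ge2F$.

It remains to show that $D_jF(z)\le D_iF(z)$ when $\rho(z_j)<\rho(z_i)$. At each neighbour of $z$ the score of $j$ is still at most that of $i$. Therefore
$$D_aD_jf(z)\le D_aD_if(z)\quad\text{for every }a. \tag{4.6}$$
If $m=n$, summing (4.6) over $a$ finishes the proof.

Let $m<n$. Order the coordinates other than $j$ by decreasing score at $z$. Let $A_0$ consist of the first $m-1$ of them and let $b$ be the $m$-th. At $z^\pm=z\pm\delta e_j$ the maximum in (4.4) is attained by $A_0\cup\{c^\pm\}$, where $c^\pm$ is whichever of $j$ and $b$ has the higher score at $z^\pm$ (either one in case of a tie). Thus
$$D_jF(z)=\sum_{a\in A_0}D_aD_jf(z)+D_{c^+}f(z^+)+D_{c^-}f(z^-). \tag{4.7}$$

*Case 1: $\rho(z_j)\ne\rho(z_b)$.* One step cannot reverse the order of $j$ and $b$, so we may take $c^+=c^-=c$. The last two terms of (4.7) then add up to $D_cD_jf(z)$. The claim follows from (4.6) and from (4.5) with $A=A_0\cup\{c\}$.

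*Case 2: $\rho(z_j)=\rho(z_b)$.* At both points $z^\pm$, the scores of $j$ and $b$ are at most $\rho(z_j)+\delta\le\rho(z_i)$. By (4.1), the last two terms of (4.7) add up to at most
$$D_if(z^+)+D_if(z^-)=D_jD_if(z).$$
The claim follows from (4.6) and from (4.5) with $A=A_0\cup\{j\}$. $\square$

3. Let $\xi$ be the Markov chain on $\delta\mathbb Z^n$ in which the coordinate of rank $k$ jumps by $+\delta$ and by $-\delta$, each at rate $s_k/(2\delta^2)$. Ties are broken by index. Put $v(t,z)=E_z\,G(\xi_t)$.

The total jump rate is the constant $\sigma/\delta^2$. On $\mathcal K$ the transition operator of the jump chain equals
$$\frac1{2\sigma}\sum_{k=1}^ns_kD_{(k)}=\frac1{2\sigma}\sum_{m=1}^n(s_m-s_{m+1})M_m . \tag{4.8}$$
By Proposition 3 this operator preserves $\mathcal K$. The function $v(t,\cdot)$ is a Poisson mixture of its powers applied to $G$, and the series converges absolutely by (3.5). Proposition 2 therefore gives
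$$v(t,\cdot)\in\mathcal K,\qquad \partial_tv=\sum_{k=1}^ns_k\Gamma_{(k)}v . \tag{4.9}$$

The chain $\xi$ is a martingale with $E_z|\xi_{t'}-\xi_t|^2=\sigma|t'-t|$. Its generator multiplies $\psi_2$ by $\sigma\delta^{-2}(\cosh2\delta-1)\le3\sigma$. From (3.5) and the Cauchy–Schwarz inequality we obtain
$$|v(t,z)|\le C\psi(z),\qquad |v(t',z)-v(t,z)|\le C\,|t'-t|^{1/2}\,\psi(z) \tag{4.10}$$
for $t,t'\in[0,T+1]$.

## 5. Ranked strategies

In this section we show that ranked strategies exist and spend no time at ties that matter. Define the gap
$$\gamma(y)=\min\big\{\rho(y_{(m)})-\rho(y_{(m+1)}):\ m<n,\ s_m>s_{m+1}\big\}$$
with $\min\emptyset=\infty$. The *$h$-periodic strategy* assigns the sensors according to the ranks at the times $0,h,2h,\dots$ and keeps them in place in between. We denote its process (2.4) by $Y^h$.

**Proposition 4.** *Every ranked strategy satisfies $\gamma(Y_t)>0$ for almost all $(t,\omega)$. Every sequence $h\downarrow0$ has a subsequence along which the $\mathsf Q$-law of $Y^h$ converges weakly to the $\mathsf Q$-law of $Y$ for some ranked strategy. In particular, ranked strategies exist.*

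**Proof.** For any strategy and $i\ne j$, the martingales $Y^i\pm Y^j$ have quadratic variation $\int(u^i+u^j)\,dt$. By the occupation times formula, for almost all $(t,\omega)$,
$$\rho(Y^i_t)=\rho(Y^j_t)\ \Longrightarrow\ u^i_t=u^j_t=0. \tag{5.1}$$
For a ranked strategy, a tie between ranks $m$ and $m+1$ thus forces $s_m=s_{m+1}=0$. This proves the first claim.

Put $a^h_t=\int_0^tu^h_r\,dr$. These processes are uniformly Lipschitz, and $\mathsf E|Y^h_t-Y^h_r|^4\le C|t-r|^2$. Hence the laws of $(Y^h,a^h)$ are tight. Let $(Y,a)$ be a limit point, with its augmented natural filtration.

By uniform integrability, $Y^i$ and $Y^iY^j-I(i=j)\,a^i$ are martingales. The difference quotients of $a$ lie in the compact convex set $U$, so $a_t=\int_0^tu_r\,dr$ for a progressively measurable $U$-valued process $u$. Enlarge the space by an independent Brownian motion $\tilde B$ and set
$$dB^i=I(u^i>0)\,(u^i)^{-1/2}\,dY^i+I(u^i=0)\,d\tilde B^i .$$
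By Lévy's theorem $B$ is a Brownian motion, and (3.1) holds. So the limit is a strategy.

Consider the functional
$$J(Y,a)=\int_0^T\sum_ks_k\,\rho(Y^{(k)}_t)\,dt-\sum_i\int_0^T\rho(Y^i_t)\,da^i_t .$$
It is non-negative by (2.1). It is continuous under uniform convergence when the Lipschitz constant of $a$ stays bounded. Since $\rho$ is Lipschitz, $\mathsf E\,J(Y^h,a^h)\le C\sqrt h$. Hence $J(Y,a)=0$ almost surely.

By (2.1) this means that, for almost all $(t,\omega)$, each maximal block of equal scores receives the total strength of its ranks. A block consisting of rank $k$ alone therefore receives $s_k$. In a larger block all $u^i$ vanish by (5.1), and then so do the corresponding $s_k$. The limit strategy is thus ranked. $\square$

## 6. Solution of the problem

In this section we show that every ranked strategy is optimal. The Bellman equation is degenerate, and we avoid questions about its regularity by smoothing the lattice solution. Such smoothing is familiar from the error analysis of finite-difference schemes (see [8]).

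**Theorem 5.** *Let $G$ be any function that satisfies (3.5) and whose restriction to $\delta\mathbb Z^n$ belongs to $\mathcal K$ for every $\delta\in(0,1]$. If $Y^*$ comes from a ranked strategy and $Y$ from an arbitrary strategy, then $\mathsf E\,G(Y^*_T)\ge\mathsf E\,G(Y_T)$.*

**Proof.** 1. *Smoothing in time.* Note that (4.9) and (4.10) use only the stated properties of $G$. For $\eta\in(0,1]$ and $t\le T$ put
$$w(t,\cdot)=\frac1\eta\int_t^{t+\eta}v(r,\cdot)\,dr .$$
Then $w$ also satisfies (4.9), and $|\partial_tw|\le C\eta^{-1/2}\psi$ by (4.10). For $u\in U$ define
$$\beta_u=\partial_tw-\sum_iu^i\Gamma_iw=\sum_ks_k\Gamma_{(k)}w-\sum_iu^i\Gamma_iw .$$
By (4.1), the numbers $\Gamma_iw$ are non-negative and ordered like the scores. Hence (2.1) yields
$$0\le\beta_u\le\partial_tw\le C\eta^{-1/2}\psi . \tag{6.1}$$

2. *Smoothing in space.* Let $\chi$ be a smooth probability density supported in $[-1,1]^n$. For $\delta\le\varepsilon\le1$ define
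$$Rf(y)=\Big(\frac\delta\varepsilon\Big)^{n}\sum_{z\in\delta\mathbb Z^n}\chi\Big(\frac{y-z}\varepsilon\Big)f(z),\qquad y\in\mathbb R^n .$$
The operator $R$ is positive, commutes with each $D_i$, and satisfies $|R1-1|\le C\delta/\varepsilon$. If $|f|\le\psi$, then the derivatives of $Rf$ of order $p\le6$ are bounded by $C\varepsilon^{-p}\psi$.

Put $W=Rw$. This function is $C^1$ in $t$ and smooth in $y$. Taylor's formula gives $|\Gamma_iW-\frac12\partial_i^2W|\le C\delta^2\varepsilon^{-4}\psi$, so that
$$\Big|\partial_tW-\frac12\sum_iu^i\partial_i^2W-R\beta_u\Big|\le C\delta^2\varepsilon^{-4}\psi\quad\text{for all }u\in U. \tag{6.2}$$
From (3.5) and (4.10) we also have
$$|W(0,\cdot)-G|\le C\big(\sqrt\eta+\varepsilon+\delta/\varepsilon\big)\psi . \tag{6.3}$$

3. *Verification.* Apply Itô's formula to $W(T-t,Y_t)$ for any strategy. The stochastic integral is a martingale, because $|\nabla W|\le C\varepsilon^{-1}\psi$ and $\mathsf E\,\psi^2(Y_t)$ is bounded. By (6.2) and (6.3),
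$$\Big|\,\mathsf E\,G(Y_T)-W(T,x)+\mathsf E\!\int_0^T\!R\beta_{u_t}(T-t,Y_t)\,dt\,\Big|\le C\lambda, \tag{6.4}$$
where $\lambda=\sqrt\eta+\varepsilon+\delta/\varepsilon+\delta^2\varepsilon^{-4}$.

Suppose that $u$ assigns the sensors according to the ranks at $y$ and that $\gamma(y)>2\varepsilon$. Let $z$ be a lattice point with $\max_i|z_i-y_i|\le\varepsilon$. For every $m$ with $s_m>s_{m+1}$, the $m$ leading coordinates at $z$ are the same as at $y$. Hence $\beta_u(t,z)=0$, and consequently $R\beta_u(t,y)=0$.

Using this and (6.1) for the ranked strategy, and subtracting the two instances of (6.4), we obtain
$$\begin{aligned}\mathsf E\,G(Y^*_T)-\mathsf E\,G(Y_T)\ \ge\ &\ \mathsf E\!\int_0^T\!R\beta_{u_t}(T-t,Y_t)\,dt\\&-C\eta^{-1/2}\,\mathsf E\!\int_0^T\!\psi(Y^*_t)\,I\big(\gamma(Y^*_t)\le2\varepsilon\big)\,dt-C\lambda .\end{aligned} \tag{6.5}$$
The first term on the right is non-negative by (6.1). The second tends to zero as $\varepsilon\downarrow0$, by Proposition 4 and dominated convergence. Letting $\delta\downarrow0$, then $\varepsilon\downarrow0$, and finally $\eta\downarrow0$ completes the proof. $\square$

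We can now state the solution of the two problems from Section 2.

**Corollary 6.** *Let the strengths $s_k$, the horizon $T$ and the prior (2.3) be arbitrary.*

*(i) In the search problem it is optimal to keep the $k$-th strongest sensor on the coordinate with the $k$-th largest value of $Y^i_t$, and to name a coordinate with the largest value of $Y^i_T$.*

*(ii) In the classification problem it is optimal, for all $r$ simultaneously, to keep the $k$-th strongest sensor on the coordinate with the $k$-th smallest value of $|Y^i_t|$, and to report $\hat S=\{i:Y^i_T>0\}$. The number of errors is then stochastically smallest.*

*(iii) In both problems, the success probability of the $h$-periodic strategy tends to the optimal one as $h\downarrow0$.*

*(iv) Take $x=0$ and break ties symmetrically, as specified in the proof. Then the rule in (i) maximises $\min_{|S|=k}\mathsf P_S(d\in S)$ for every $k\ge1$, and the rule in (ii) maximises $\min_S\mathsf P_S(|\hat S\triangle S|\le r)$ for every $r$.*

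**Proof.** Claims (i) and (ii) follow from Propositions 1, 2 and 4 and Theorem 5. Claim (iii) follows from the same results, because the variables $G(Y^h_T)$ are bounded in $L^2(\mathsf Q)$.

For (iv), take a ranked strategy $(\mathsf Q,B,u)$ together with its optimal decision. Relabel the coordinates by an independent uniform permutation drawn at time zero. In the classification problem, also multiply each $B^i$ by an independent fair sign, and reverse the verdict on coordinate $i$ when that sign is negative. Since $x=0$, the new strategy is again ranked.

By (3.2), its success probability under $\mathsf P_S$ is the average of the original ones over all sets of size $|S|$ in (i), and over all sets in (ii). This average is the optimal value for the corresponding uniform prior. For any other procedure the minimum is at most the average, and hence at most this value. $\square$

## 7. Necessity and further remarks

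A single sensor may follow either the leader or the runner-up [3]. In this section we show that two or more equal sensors have no such freedom, and we comment on the scope of the results.

**Proposition 7.** *Consider the search problem with $m$ equal sensors, where $2\le m<n$, and assume that $q_k>0$ for some $k\in\{1,\dots,n-1\}$. Then every optimal strategy watches the $m$ leading coordinates for almost all $(t,\omega)$ at which $Y^{(m)}_t>Y^{(m+1)}_t$.*

**Proof.** Fix a set $A$ with $|A|=m$, and write $y=(y',y'')$ for the coordinates inside and outside $A$. Let $K$ be a compact subset of $\{\min y'>\max y''\}$ and let $t_0\in(0,T)$. For $i\in A$ and $j\notin A$ put $H=R(\Gamma_iv-\Gamma_jv)$. We claim that there is a constant $c>0$ such that
$$H\ge c\quad\text{on }[t_0,T+1]\times K \tag{7.1}$$
for all small $\varepsilon$ and all $\delta$ small enough in terms of $\varepsilon$.

On the region $\{\min y'\ge\max y''+4\varepsilon\}$ we know from (4.9) that $H\ge0$ and $\partial_tH=s_1\sum_{a\in A}\Gamma_aH$. Replacing each $\Gamma_a$ by $\frac12\partial_a^2$ causes an error of at most $C\delta^2\varepsilon^{-6}\psi$.

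Keep $y''$ fixed. Let $p_t$ be the transition density of Brownian motion in $y'$, with variance rate $s_1$, killed on leaving this region. Itô's formula gives, for $y\in K$,
$$H(t,y)\ge\int p_t(y',z')\,H(0,z',y'')\,dz'-C\delta^2\varepsilon^{-6}. \tag{7.2}$$

Choose a smooth function $\zeta\ge0$ with compact support in $\{\min z'>1+\max_{y\in K}\max y''\}$ that is positive at some point with equal coordinates. The kernel $p_t$ is a product of Dirichlet kernels of half-lines. Hence $p_t(y',z')\ge c_1\zeta(z')$ with $c_1>0$, uniformly for $(t,y)\in[t_0,T+1]\times K$ and small $\varepsilon$.

Moving $\Gamma_i$ onto $\zeta$ and using (4.3) for $\Gamma_j$, we find that
$$\int\zeta(z')\,H(0,z',y'')\,dz'\ \longrightarrow\ \frac12\int\Big(\partial_i^2\zeta-\frac\zeta4\Big)(z')\,G(z',y'')\,dz'$$
uniformly on $K$, as $\delta\downarrow0$ and then $\varepsilon\downarrow0$.

On the support of $\zeta$ we have $\partial_i^2G=G/4$, except where $z_i=\max_{a\in A\setminus\{i\}}z_a$. There $\partial_iG$ has a strictly positive jump, by (3.4) and the assumption on $q$. The limit is therefore positive and continuous in $y''$, and (7.1) follows from (7.2).

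Averaging (7.1) in time gives $\Gamma_iW-\Gamma_jW\ge c$ on $[t_0,T]\times K$ for all $i\in A$ and $j\notin A$. For $u\in U$ we have $\sum_{a\in A}(s_1-u^a)=\sum_{j\notin A}u^j$, with non-negative terms. Thus, on the same set,
$$R\beta_u=\sum_{a\in A}(s_1-u^a)\,\Gamma_aW-\sum_{j\notin A}u^j\,\Gamma_jW\ge c\sum_{j\notin A}u^j .$$
Passing to the limit in (6.5), we see that an optimal strategy satisfies
$$\mathsf E\int_0^{T-t_0}I(Y_t\in K)\sum_{j\notin A}u^j_t\,dt=0 .$$
Since $A$, $K$ and $t_0$ were arbitrary, the proof is complete. $\square$

**Remark 8 (Two sensors).** In the search problem two sensors are exactly as good as one sensor of strength $s_1+s_2$. To see this, consider the functions in $\mathcal K$ with $D_{(1)}f=D_{(2)}f$.

The function $G$ is one of them, because a strict leader remains a leader after one step. The class is also preserved by $M_1$. Indeed, if $i$ is a strict leader at $z$ and $j$ is a runner-up, then
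$$(D_i-D_j)M_1f(z)=D_i(D_if-D_jf)(z)=0 .$$
On this class $M_2=2M_1$. Hence, when $s_3=0$, the operator (4.8) and the function $v$ depend only on $s_1+s_2$. By the proof of Theorem 5, so does the optimal value.

For a single drift that value is computed in [3]. The reduction does not extend to a third sensor, since in that case $D_{(3)}G<D_{(2)}G$ wherever exactly two coordinates share the lead.

**Remark 9 (Entropy).** For a single drift, the rule in Corollary 6(i) also minimises the expected entropy of the posterior. Put $p_i=e^{y_i}/\sum_le^{y_l}$ and $L=\sum_l\Lambda_{\{l\}}$. By (3.2), the task is to maximise $\mathsf E\,G(Y_T)$ for
$$G=L\sum_ip_i\log(np_i)\ge0 .$$
This function is symmetric and satisfies (3.5), and $\partial_i^2G=G/4+Lp_i(1-p_i)$. So $G$ is convex in each variable, and
$$(\partial_i^2-\partial_j^2)G=L\,(p_i-p_j)(1-p_i-p_j)\ge0\quad\text{when }y_i\ge y_j .$$
The remaining inequality in (4.1) follows from the identity
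$$(D_i-D_j)G(z)=\frac12\iint_{|a|+|b|\le\delta}(\partial_i^2-\partial_j^2)G(z+ae_i+be_j)\,da\,db .$$
Theorem 5 therefore applies.

**Remark 10 (Scope).** Ranked strategies do not depend on $T$, so they are optimal at all horizons at once. This does not extend to horizons determined by the observations, as the example in [5] shows already for one sensor. Our proof also uses that the drift has the same size in every coordinate and, in (2.6), that the two kinds of error count equally. We make no claim when these symmetries are absent.
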